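\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, parskip}
\usepackage{url}
\usepackage[letterpaper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb{RP}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Spin$^k$ structures and oriented Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albanese and Milivojevi\'c used an index theorem and rational surgery to prove that, for each $k$, some closed simply connected manifold has no spin$^k$ structure. We give a short elementary proof. The examples are Grassmannians of oriented planes, and the obstruction is that $SO(k)$ has no cohomology above its dimension. A refinement of the argument yields examples in every dimension $\geq 4k$.
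\end{abstract}

\maketitle

\section{Introduction}

An orientable manifold $M$ is \textit{spin$^k$} when $w_2(M)$ is the second Stiefel--Whitney class of an orientable real vector bundle of rank $k$ over $M$. For $k = 1, 2, 3$ these are the spin, spin$^c$, and spin$^h$ manifolds. The tangent bundle shows that any orientable $d$--manifold is spin$^d$, which suggests the following:

\begin{question}\label{Q}
Can one value of $k$ serve for orientable manifolds of all dimensions?
\end{question}

This was asked in \cite{AM}, where it arose from the problem of embedding manifolds in spin manifolds with bounded codimension. The answer is no \cite[Theorem 4.5]{AM}:

\begin{theorem}[Albanese--Milivojevi\'c]\label{main}
Let $k$ be any positive integer. Then some closed, smooth, simply connected manifold has no spin$^k$ structure.
\end{theorem}

The proof in \cite{AM}, which is the only one we know of, starts from Mayer's integrality theorem \cite{Mayer}. Adapting $2$--adic estimates of Kennard and Su \cite{KS}, it shows that certain rationally highly connected spin$^k$ manifolds have even signature. Manifolds violating this are then produced from Sullivan's realisation theorem \cite{Sull}, the Stong congruences, and the arithmetic of Bernoulli numbers.

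The proof given here uses only clutching functions, the basic properties of Stiefel--Whitney classes, and the cohomology ring of $\RP^m$. In section 2, we observe that an orientable rank $k$ bundle with $w_2 \neq 0$ can exist over the suspension $\Sigma\RP^m$ only if $m \leq \dim SO(k)$. In section 3, we map this suspension to a Grassmannian and deduce the following (Theorem \ref{grass}), which contains Theorem \ref{main}:

\begin{theorem}
The Grassmannian of oriented $n$--planes in $\RR^{2n+1}$ is not spin$^k$ if $n \geq \binom{k}{2} + 2$.
\end{theorem}

Section 4 is a supplement, and is not needed for Theorem \ref{main}. There we combine the same argument with two standard results to find examples of smaller dimension (Theorem \ref{small}):

\begin{theorem}
Each dimension $d \geq 4k$ contains infinitely many homotopy types of closed, smooth, simply connected manifolds with no spin$^k$ structure.
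\end{theorem}

The ingredients are classical. Pulling back a power of a degree one class to $\RP^m$ is the usual proof of the Borsuk--Ulam theorem, and underlies the index of an involution, see \cite{CF}. The reflection map in Lemma \ref{xi} is the one used to put a cell structure on $SO(n)$ \cite[Section 3.D]{Hat}. Stiefel--Whitney classes of bundles over suspended projective spaces have been studied for other purposes, see e.g.\ \cite{NT}. The closest result to Proposition \ref{rank} that we know is due to Ershov \cite[Proposition 4.2]{Er}, who uses the $K$--theory of $\RP^{2d}$ to show that a Brauer class of period two on $\Sigma\RP^{2d}$ requires matrices of size $2^d$. Homogeneous spin$^k$ structures on oriented Grassmannians were constructed by Espinosa and Herrera \cite{EH}. Artacho and Lawn \cite{AL} proved an analogue of Theorem \ref{main} for invariant structures on homogeneous spaces; the structures we exclude are not assumed to be invariant.

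\section{Bundles over suspended projective spaces}

All cohomology is taken with $\ZZ_2$ coefficients. For a finite CW complex $Y$, we write $\Sigma Y$ for the unreduced suspension and $\sigma \colon H^1(Y) \to H^2(\Sigma Y)$ for the suspension isomorphism, which is natural in $Y$.

A map $g \colon Y \to SO(k)$ determines an oriented rank $k$ bundle $E_g \to \Sigma Y$, obtained by gluing trivial bundles over the two cones along $g$. Since the cones are contractible, every orientable rank $k$ bundle over $\Sigma Y$ is of this form. By construction, $E_g \cong (\Sigma g)^*E_{\id}$, where $\id$ is the identity map of $SO(k)$. Hence, defining $a \in H^1(SO(k))$ by $\sigma(a) = w_2(E_{\id})$, we have
\begin{equation}\label{clutch}
w_2(E_g) = \sigma(g^*a).
\end{equation}

\begin{proposition}\label{rank}
Let $m \geq 1$, and suppose there is an orientable rank $k$ bundle $E \to \Sigma\RP^m$ with $w_2(E) \neq 0$. Then $a^m \neq 0$ in $H^m(SO(k))$. In particular, $m \leq \dim SO(k) = \binom{k}{2}$.
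\end{proposition}

\begin{proof}
Write $E \cong E_g$ with $g \colon \RP^m \to SO(k)$. By \eqref{clutch}, the class $g^*a$ is non-zero, so it is the generator $x$ of $H^*(\RP^m) = \ZZ_2[x]/(x^{m+1})$. Therefore $g^*(a^m) = x^m \neq 0$.
\end{proof}

If the rank is allowed to grow with $m$, such bundles do exist.

\begin{lemma}\label{xi}
For each $n \geq 2$, there is an oriented rank $n$ bundle $\xi_n \to \Sigma\RP^{n-1}$ with $w_2(\xi_n) \neq 0$.
\end{lemma}

\begin{proof}
For a line $\ell \subset \RR^n$, let $R_\ell$ be the reflection in $\ell^\perp$, and let $\ell_0$ be the first coordinate axis. Set $\xi_n = E_r$, where
$$r \colon \RP^{n-1} \to SO(n), \qquad r(\ell) = R_\ell R_{\ell_0}.$$
If $\ell \subset \RR^2$ makes an angle $\theta \in [0,\pi]$ with $\ell_0$, then $r(\ell)$ is the rotation of $\RR^2$ through $2\theta$. Thus $r$ restricts to a homeomorphism $\RP^1 \to SO(2) \subset SO(n)$. The restriction of $\xi_n$ to $\Sigma\RP^1 = S^2$ is therefore the sum of the Hopf bundle and a trivial bundle, and this has $w_2 \neq 0$.
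\end{proof}

\section{Grassmannians which are not spin$^k$}

Formally, a \textit{spin$^k$ structure} on an oriented $d$--manifold is a lift of the structure group of its tangent bundle from $SO(d)$ to $Spin^k(d) = (Spin(d) \times Spin(k))/\langle(-1,-1)\rangle$. The description in the introduction is part of \cite[Proposition 3.2]{AM}; we include the proof.

\begin{lemma}\label{criterion}
An oriented manifold $M$ has a spin$^k$ structure if and only if $w_2(M) = w_2(E)$ for some orientable rank $k$ bundle $E \to M$.
\end{lemma}

\begin{proof}
Let $d = \dim M$. The multiplication homomorphism $Spin(d) \times Spin(k) \to Spin(d+k)$ has kernel $\langle(-1,-1)\rangle$, and so it identifies $Spin^k(d)$ with the preimage of $SO(d) \times SO(k)$ in $Spin(d+k)$. A spin$^k$ structure therefore amounts to an oriented rank $k$ bundle $E$ together with a spin structure on $TM \oplus E$. The latter exists precisely when $w_2(TM \oplus E) = w_2(M) + w_2(E)$ vanishes.
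\end{proof}

For $n \geq 2$, let
$$G_n = SO(2n+1)/(SO(n) \times SO(n+1))$$
be the Grassmannian of oriented $n$--planes in $\RR^{2n+1}$, with tautological oriented bundle $\gamma$. It is a closed connected smooth manifold. As the isotropy group is connected and its fundamental group maps onto that of $SO(2n+1)$, the homotopy exact sequence shows that $G_n$ is simply connected. The next computation is well known, see e.g.\ \cite{Alb}.

\begin{lemma}\label{w2}
We have $w_2(G_n) = w_2(\gamma)$.
\end{lemma}

\begin{proof}
The tangent bundle of $G_n$ is $\Hom(\gamma, \gamma^\perp) \cong \gamma \otimes \gamma^\perp$, and $\gamma \oplus \gamma^\perp$ is trivial of rank $2n+1$, so
$$TG_n \oplus (\gamma \otimes \gamma) \cong \gamma^{\oplus(2n+1)}.$$
Using the splitting principle to write $w(\gamma) = \prod_i (1+t_i)$, we find
$$w(\gamma \otimes \gamma) = \prod_{i,j}(1 + t_i + t_j) = \prod_{i<j}(1 + t_i + t_j)^2 = 1 + (n-1)w_1(\gamma)^2 + (\text{terms of degree} \geq 4).$$
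Since $w_1(\gamma) = 0$, the Whitney sum formula gives $w_2(G_n) = (2n+1)w_2(\gamma) = w_2(\gamma)$.
\end{proof}

\begin{theorem}\label{grass}
If $n \geq \binom{k}{2} + 2$, then $G_n$ is not spin$^k$.
\end{theorem}

\begin{proof}
The bundle $\xi_n$ is trivial over each of two open sets covering $\Sigma\RP^{n-1}$. Multiplying the two trivialisations by a partition of unity, we get a map $\xi_n \to \RR^n \oplus \RR^n \subset \RR^{2n+1}$ which is linear and injective on each fibre. Sending a point to the oriented image of its fibre defines a map $f \colon \Sigma\RP^{n-1} \to G_n$ with $f^*\gamma \cong \xi_n$. By Lemmas \ref{w2} and \ref{xi},
\begin{equation}\label{pullback}
f^*w_2(G_n) = w_2(\xi_n) \neq 0.
\end{equation}
Suppose $G_n$ is spin$^k$, and let $E$ be as in Lemma \ref{criterion}. Then $f^*E$ is an orientable rank $k$ bundle over $\Sigma\RP^{n-1}$ with $w_2 \neq 0$. Proposition \ref{rank} gives $n - 1 \leq \binom{k}{2}$, contrary to the hypothesis.
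\end{proof}

This completes the proof of Theorem \ref{main}. It also settles the embedding problem of \cite{AM}:

\begin{corollary}
If $n \geq \binom{k}{2} + 2$, then $G_n$ has no codimension $k$ embedding, or even immersion, in a spin manifold.
\end{corollary}

\begin{proof}
The normal bundle would be orientable of rank $k$, with the same $w_2$ as $G_n$.
\end{proof}

\section{Examples of smaller dimension}

So far we have used nothing about the cohomology of $SO(k)$ except that it vanishes in high degrees. The ring is of course known: for $k \geq 2$,
$$H^*(SO(k)) \cong \bigotimes_{i \text{ odd},\ i < k} \ZZ_2[\beta_i]/(\beta_i^{p_i}),$$
where $\beta_i$ has degree $i$ and $p_i$ is the least power of two with $ip_i \geq k$ \cite[Theorem 3D.2]{Hat}. In particular, if $q$ is a power of two, then $a^q = 0$ in $H^*(SO(q))$; this also holds for $q = 1$, as $SO(1)$ is a point.

\begin{proposition}\label{sharp}
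Let $q$ be a power of two and $M$ an orientable manifold. If there is a map $f \colon \Sigma\RP^q \to M$ with $f^*w_2(M) \neq 0$, then $M$ is not spin$^k$ for any $k \leq q$.
\end{proposition}

\begin{proof}
Otherwise, adding a trivial bundle to the bundle of Lemma \ref{criterion} gives an orientable bundle $E$ of rank $q$ with $w_2(f^*E) \neq 0$. By Proposition \ref{rank}, this forces $a^q \neq 0$ in $H^*(SO(q))$.
\end{proof}

The least $k$ for which a manifold is spin$^k$ is called its \textit{spin type} in \cite{AL}. We can now compute it for infinitely many of the $G_n$.

\begin{corollary}
If $n = 2^j + 1$ with $j \geq 0$, then $G_n$ has spin type exactly $n$.
\end{corollary}

\begin{proof}
By Lemma \ref{w2}, $G_n$ is spin$^n$. The map $f$ in \eqref{pullback} was constructed for every $n \geq 2$, so Proposition \ref{sharp} applies with $q = n-1$.
\end{proof}

The dimension of $G_n$ is $n(n+1)$, whereas the complex carrying the obstruction has dimension only $n$. To take advantage of this, we use surgery below the middle dimension in the following form \cite[Corollary 1]{Kreck}: any closed oriented smooth manifold of dimension $d \geq 4$ can be changed by finitely many surgeries into a manifold $M$ for which the classifying map $\nu \colon M \to BSO$ of the stable normal bundle is $\lfloor d/2 \rfloor$--connected.

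\begin{theorem}\label{small}
Let $q$ be the least power of two with $q \geq k$. Each dimension $d \geq 2q+2$, and in particular each dimension $d \geq 4k$, contains infinitely many homotopy types of closed, smooth, simply connected manifolds with no spin$^k$ structure.
\end{theorem}

\begin{proof}
Note that $q \leq 2k-1$, so $2q + 2 \leq 4k$. Applying the above result to $S^d$, we obtain a closed $d$--manifold $M$ for which $\nu$ is $(q+1)$--connected. As $q + 1 \geq 2$ and $BSO$ is simply connected, so is $M$. The complex $\Sigma\RP^q$ has dimension $q+1$, so the stable classifying map of $\xi_{q+1}$ lifts up to homotopy through $\nu$ to a map $f \colon \Sigma\RP^q \to M$. The tangent and normal bundles of an orientable manifold have the same $w_2$, and hence $f^*w_2(M) = w_2(\xi_{q+1}) \neq 0$.

Since $q + 1 < d$, we may homotope $f$ to miss a closed disc in $M$. Use this disc to form the connected sum $M_s$ of $M$ with $s$ copies of $S^2 \times S^{d-2}$. Then $f$ can be regarded as a map to $M_s$, and $f^*TM_s \cong f^*TM$. By Proposition \ref{sharp}, no $M_s$ is spin$^k$. These manifolds are simply connected and have distinct second Betti numbers.
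\end{proof}

\begin{remark}
As orientable $d$--manifolds are spin$^d$, the bound $4k$ is optimal up to a constant factor. For comparison, the general construction in \cite[Section 4]{AM} produces examples in dimensions which are powers of two greater than $4k$. For $k = 7$, examples of dimension $32$ are noted in \cite[Remark 4.6]{AM}, while Theorem \ref{small} begins in dimension $18$. For $k = 3$, on the other hand, Theorem \ref{small} begins in dimension $10$, so it does not recover the $8$--dimensional non-spin$^h$ manifolds found in \cite{AM} by a separate calculation.
\end{remark}

\end{document}
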